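\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newcommand{\T}{\mathbb{T}^d}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Self-generated common noise and eddy diffusion in moderately interacting particle systems with singular kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
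We obtain nonlinear stochastic Fokker--Planck equations with transport noise from particle systems whose noises are all independent. Each particle stirs the others through a divergence-free kernel, in the central limit scaling. The weak $L^2$ limit of the kernels produces a common noise with density-dependent covariance. The $L^2$ mass lost in this limit produces a nonlinear diffusion, which persists when the molecular diffusion vanishes. We prove that the limiting equation is globally well posed, and we estimate its distance to the empirical process. The proof combines commutator estimates, a comparison with a passive scalar, and a bound on square roots of covariance operators. The results cover Kraichnan noise of any roughness and vortices with fluctuating circulations.
\end{abstract}

\noindent{\bf MSC2020 subject classification:} 60H15, 60K35, 76F25.

\section{Introduction}

This article studies the equation
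\begin{align}\label{spde}
d\rho_t={}&\nu\Delta\rho_t\,dt+\tfrac12\nabla\cdot\big((\Gamma*\rho_t+\rho_tD)\nabla\rho_t\big)dt-\nabla\cdot\big(\rho_tF(\cdot,K*\rho_t)\big)dt\nonumber\\
&-\nabla\cdot\big(\rho_t\,G*(\sqrt{\rho_t}\,d\xi_t)\big)
\end{align}
on the torus $\T$, $d\ge2$. Here $d\xi$ is a space-time white noise, $G$ is a singular divergence-free kernel, $\Gamma=GG^\top$, and $D$ is a nonnegative matrix. The last term is a transport noise whose local intensity is set by the solution.

Transport noise is meant to describe small eddies, swimmers or other agents that stir a fluid. In the usual particle approximations it is prescribed: the same external Brownian motion is inserted in the equation of every particle. We ask which equations arise when the particles do the stirring themselves. Consider
\begin{align}\label{particles}
dX^i_t={}&\Big[F\big(X^i_t,K^N*S^N_t(X^i_t)\big)+\tfrac12(\nabla\cdot\Gamma^N)*S^N_t(X^i_t)\Big]dt+\sqrt{2\nu_N}\,dW^i_t\nonumber\\
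&+\frac1{\sqrt N}\sum_{j=1}^NG^N(X^i_t-X^j_t)\,dZ^j_t,
\qquad S^N_t=\frac1N\sum_{i=1}^N\delta_{X^i_t}.
\end{align}
The $W^i$ and $Z^j$ are independent Brownian motions in $\R^d$ and $\R^n$. The kernels $K^N$ and $G^N$ are smooth at the moderate scale $N^{-\beta/d}$, and $\Gamma^N=G^N(G^N)^\top$. For odd $G^N$, the term containing $\Gamma^N$ is exactly the correction that turns the last integral into a Stratonovich integral.

Our first result identifies the limit of the \emph{empirical process} $S^N$, with an error estimate. The limit solves \eqref{spde}, with
\[
G=\text{the weak $L^2$ limit of }G^N,\qquad D=\lim_N\int\Gamma^N-\int\Gamma .
\]
Thus the part of the kernel that survives becomes a common noise, and the part that concentrates becomes an eddy diffusion. For kernels bounded in a natural scale-invariant norm, no other limit is possible.

Our second result is the global well-posedness of \eqref{spde}. The equation is quasilinear, the noise need not be H\"older continuous in space, and $\nu=0$ is allowed when $D$ is positive definite. No smallness condition is imposed. The key point is that \eqref{spde} becomes monotone in $H^{-1}$ once the noise is written with the symmetric square root of its covariance.

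\subsection{Related literature}

Moderately interacting systems go back to Oelschl\"ager \cite{Oel}. With a prescribed common noise, conditional propagation of chaos was proved in \cite{CF} for Lipschitz interactions, and in \cite{NRS,SZ} for Riesz and Biot--Savart kernels. Our starting point is the work of Knorst, Olivera and de Souza \cite{KOS}. They obtain rates for moderate singular interactions and a prescribed common noise that is constant in space. We borrow from them the use of It\^o's formula for $L^q$ norms of the mollified empirical measure.

It is known that the scaling $N^{-1/2}$ can create a common noise. See \cite{DV} for random McKean--Vlasov limits, \cite{ELL} for systems of neurons, and \cite{BL} for recent quantitative results. These works concern regular coefficients, for which there is no defect $D$. Galeati \cite{Gal} showed that a prescribed small-scale transport noise turns into a diffusion. This was applied to point vortices in \cite{FL} and, for stochastic PDEs with a given nonlinear amplitude, to Smagorinsky models in \cite{FLL}. Stirring by independently fluctuating point sources is used in biophysics \cite{MK}, where a concentration-dependent diffusivity is computed formally. We know of no earlier limit theorem for \eqref{particles} with a singular $G$, and of no uniqueness theorem for the resulting equation.

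Several tools come from elsewhere. Monotonicity methods are those of \cite{KR}, and $H^{-1}$ estimates for rough transport noise appear in \cite{CM}. The symmetrized weak formulation is in the spirit of \cite{Sch}. Coupling through square roots of covariances is used for the Landau equation in \cite{Fou}. The operator inequality in Lemma \ref{root} is the one underlying the Bures metric, see \cite{Petz}.

\subsection{Notations}

On $\T=\R^d/\mathbb Z^d$, $|x|$ is the distance to the origin and $\hat f_k$ is a Fourier coefficient. We write $\|\cdot\|_q$ for the $L^q$ norm, $q\ge1$, and $\|\cdot\|_{-1},\|\cdot\|_{-2}$ for the norms of $H^{-1},H^{-2}$. The Kantorovich--Rubinstein norm is $\|\cdot\|_0$. The operator and Hilbert--Schmidt norms are $\|\cdot\|_\op$ and $\|\cdot\|_\HS$.

For a function $w$ on $\R^d$, $w_r$ is the periodization of $r^{-d}w(\cdot/r)$. We fix a smooth radial probability density $\theta$ supported in the unit ball. We let $V$ be the kernel of $(1-\Delta)^{-d-2}$ on $\R^d$. It is a positive $C^2$ probability density, and $V$, $\nabla V$, $\nabla^2V$ decay exponentially.

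Let $\cG$ be the set of kernels $G:\T\to\R^{d\times n}$ that are odd or even, have divergence-free columns $G^\alpha$, and satisfy
\[
\|G\|_\cG^2:=\|G\|_2^2+\sum_{l=1}^d\big\|\nabla\big((e^{2\pi ix_l}-1)G\big)\big\|_2^2<\infty .
\]
This norm is equivalent to $\|G\|_2+\||x|\nabla G\|_2$. We put
\[
\Theta_G(r)=\sup_{|z|\le r}\|G(\cdot+z)-G\|_2 .
\]
For $0<m\le M$, $\cK_{m,M}$ is the set of probability densities with values in $[m,M]$. The horizon $T>0$ is arbitrary. Constants $C$ may depend on $T$ and on the data, but not on $N$.

\subsection{Assumptions}

The assumptions on the limiting equation are the following.
\begin{enumerate}
\item[$(\mathbf A^0)$] The probability density $\rho_0$ is bounded and bounded away from zero.
\item[$(\mathbf A^c)$] $G\in\cG$, $\nu\ge0$, $D$ is symmetric and nonnegative, and $\nu I+D$ is positive definite.
\item[$(\mathbf A^K)$] $K$ is a finite $\R^d$-valued measure, and one of two regimes holds:

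$(\mathbf A^F)$ $F:\T\times\R^d\to\R^d$ is bounded and Lipschitz, and $\nu>0$;

$(\mathbf A^I)$ $F(x,v)=v$ and $\nabla\cdot K=0$.
\end{enumerate}
For the particles, fix $0<\beta<\frac d{d+2}$ and set
\[
\eps=N^{-\beta/d},\qquad \lambda=N^{-\frac{d-\beta(d+2)}{d(d+4)}},\qquad\delta=\lambda\eps .
\]
Then $N^{-1}\delta^{-d-2}=\lambda^2$. We take $K^N=\theta_\eps*K$, and call $\rho^N=V_\delta*S^N$ the \emph{mollified empirical measure}. The $X^i_0$ are independent with density $\rho_0$, and are independent of the Brownian motions.
\begin{enumerate}
\item[$(\mathbf A^G)$] The columns of $G^N$ are divergence free, $\|\nabla^jG^N\|_2\le C_j\eps^{-j}$ for every $j\ge0$, and
\[
\eta_N:=\big\||x|(G^N-G)\big\|_2+\Big|\int\Gamma^N-\int\Gamma-D\Big|\longrightarrow0 .
\]
\item[$(\mathbf A^\nu)$] $\nu_N>0$, $\nu_N\to\nu$ and $\ell_N/\nu_N\to0$, where $\ell_N=(\eta_N+\eps+\lambda^{1/6})^{\frac1{2d+2}}$.
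\end{enumerate}
The last assumption is automatic if $\nu_N=\nu>0$.

\subsection{Main theorems}

The notion of solution is given in Section \ref{sec:def}. It involves a cylindrical Wiener process $B$ on $L^2(\T;\R^d)$, which plays the role of the common noise.

\begin{thm}\label{wp}
Under $(\mathbf A^0)$, $(\mathbf A^c)$ and $(\mathbf A^K)$, equation \eqref{spde} has a solution on $[0,T]$ that starts from $\rho_0$ and is adapted to $B$. Solutions are unique pathwise and in law.
\end{thm}

We prove this in Appendix \ref{appB}.

\begin{thm}\label{main}
Assume in addition $(\mathbf A^G)$ and $(\mathbf A^\nu)$. For all large $N$, an extension of the probability space of \eqref{particles} carries a cylindrical Wiener process $B$ such that the solution $\rho$ of \eqref{spde} driven by $B$ satisfies
\[
\E\Big[\sup_{t\le T}\|S^N_t-\rho_t\|_0^2+\int_0^T\|\rho^N_t-\rho_t\|_2^2\,dt\Big]\le C\varkappa_N,
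\]
where
\[
\varkappa_N=|\nu_N-\nu|+\frac{\ell_N}{\nu_N}+\Theta_G(\ell_N)^2\longrightarrow0 .
\]
\end{thm}

If the particles are uniformly distributed and carry signed weights, we recover the familiar equations with a homogeneous transport noise.

\begin{thm}\label{signed}
Assume the hypotheses of Theorem \ref{main} in the regime $(\mathbf A^I)$, with $\rho_0=1$. Let $\omega_0\in L^\infty(\T)$ and
\[
\Omega^N_t=\frac1N\sum_{i=1}^N\omega_0(X^i_0)\,\delta_{X^i_t},
\]
and replace $K^N*S^N$ by $K^N*\Omega^N$ in \eqref{particles}. Let $\sigma$ be the Fourier multiplier $(\hat G_k\hat G_k^*)^{1/2}$. Then the equation
\begin{equation}\label{vort}
d\omega_t=\Big[\nu\Delta\omega_t+\tfrac12\big(D+{\textstyle\int}\Gamma\big):\nabla^2\omega_t-\nabla\cdot(\omega_tK*\omega_t)\Big]dt-\nabla\cdot(\omega_t\,\sigma\,dB_t)
\end{equation}
has a unique bounded solution starting from $\omega_0$. For large $N$ and a suitable $B$, the process $\omega^N=V_\delta*\Omega^N$ satisfies
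\[
\E\Big[\sup_{t\le T}\|\omega^N_t-\omega_t\|_{-1}^2+\int_0^T\|\omega^N_t-\omega_t\|_2^2\,dt\Big]\le C\varkappa_N .
\]
\end{thm}

Our range of $\beta$ contains that of \cite{KOS}. We do not treat $\beta\ge d/(d+2)$ or $\nu_N=0$, and the exponents in $\varkappa_N$ are not optimized.

Theorem \ref{main} describes all the limits of \eqref{particles}, in the following sense.

\begin{cor}\label{cor}
Assume $(\mathbf A^0)$ and $(\mathbf A^K)$.
\begin{enumerate}
\item[(i)] Let $\nu_N=\nu>0$. Let $(G^N)$ be any bounded sequence in $\cG$ with $\|\nabla^jG^N\|_2\le C_j\eps^{-j}$ for all $j$. Then every subsequence has a further subsequence along which $S^N$ converges in law to the solution of \eqref{spde}, for some $G$ and $D$.
\item[(ii)] In the setting of Theorem \ref{main}, the law of $(X^1_t,\dots,X^k_t)$ converges weakly to $\E[\rho_t^{\otimes k}]$.
\item[(iii)] If $G=0$, then $\rho$ is deterministic. If $\int\rho_0(x)G(x-\cdot)^\top\nabla\phi(x)\,dx\not\equiv0$ for some smooth $\phi$, then $\rho$ is not deterministic.
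\end{enumerate}
\end{cor}

\begin{proof}
(i) Along a subsequence, $G^N\rightharpoonup G\in\cG$ and $\int\Gamma^N$ converges. Rellich's theorem gives $\||x|(G^N-G)\|_2\to0$, and weak lower semicontinuity gives $D\ge0$. So Theorem \ref{main} applies.

(ii) By exchangeability, this law differs from $\E[(S^N_t)^{\otimes k}]$ by $O(k^2/N)$ in total variation.

(iii) The first claim follows from uniqueness. For the second, by \eqref{hs} below, the bracket of $\langle\rho_t,\phi\rangle$ grows at rate at least $m\|\int\rho_t(x)G(x-\cdot)^\top\nabla\phi(x)dx\|_2^2$, where $m>0$ is a lower bound for $\rho$. This rate is positive for small $t$, by weak continuity. A deterministic continuous semimartingale has zero bracket.
\end{proof}

\subsection{Applications to some stochastic PDEs}\label{sec:ex}

\paragraph{Kraichnan noise and the Stokes kernel.}
For $h>0$, let $\hat G_0=0$ and
\[
\hat G_k=|k|^{-\frac d2-h}\Big(I-\frac{k\otimes k}{|k|^2}\Big),\qquad G^N=\theta_\eps*G .
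\]
Then $G\in\cG$, $D=0$, and $\Theta_G(r)\le Cr^{s}$ for $s<\min(h,1)$. With $\nu_N=\nu>0$, the error $\varkappa_N$ is bounded by a negative power of $N$. The limit is random for every nonconstant $\rho_0$. The range $h>0$ is the full range in which the noise has finite energy. For $d=2,3$, the choice $h=2-d/2$ gives the Stokes kernel, that is, particles exerting independent random forces on a viscous fluid. If $d=2$ and $K$ is the Biot--Savart kernel, \eqref{vort} is the Navier--Stokes equation with Kraichnan noise.

\paragraph{Vortices with fluctuating circulations.}
Let $d=2$, let $K$ be the Biot--Savart kernel, let $c>0$, and consider
\[
dX^i_t=\sum_{j}K^N(X^i_t-X^j_t)\Big(\frac{dt}N+\frac{c}{\sqrt{N\log N}}\circ dZ^j_t\Big)+\sqrt{2\nu_N}\,dW^i_t .
\]
Here $G^N=c(\log N)^{-1/2}K^N$. Since $|\hat K_k|=(2\pi|k|)^{-1}$, we have $\int K^N\otimes K^N=\frac1{4\pi}\log(1/\eps)I+O(1)$. Hence $G=0$, $D=\frac{c^2\beta}{8\pi}I$, and the limit is
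\[
\partial_t\rho+(K*\rho)\cdot\nabla\rho=\nabla\cdot\Big(\Big(\nu+\frac{c^2\beta}{16\pi}\rho\Big)\nabla\rho\Big).
\]
The eddy viscosity is proportional to the vorticity, as in models of Smagorinsky type, and it retains the moderate exponent $\beta$. We may take $\nu=0$, provided $\nu_N(\log N)^{1/12}\to\infty$.

\paragraph{Arbitrary $G$ and $D$.}
Let $H$ have the columns $\chi(|x|)(x_le_{l'}-x_{l'}e_l)$, $l<l'$, where $\chi\in C_c^\infty(0,1)$ is normalized so that $\int HH^\top=I$. Put $E=(D+\eps I)^{1/2}$ and
\[
H^N(x)=\eps^{-d/4}(\det E)^{-1/2}\,E\,H\big(E^{-1}x/\sqrt\eps\big).
\]
Its columns are divergence free, it is supported in $|x|\le C\sqrt\eps$, and
\[
\int H^N(H^N)^\top=D+\eps I,\qquad\|\nabla^jH^N\|_2\le C_j\eps^{-j}.
\]
Therefore the block matrix $G^N=(\theta_\eps*G,\,H^N)$ satisfies $(\mathbf A^G)$ with limit $(G,0)$ and defect $D$. Zero columns do not affect \eqref{spde}, so every equation allowed by $(\mathbf A^c)$ is attained.

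\paragraph{Keller--Segel and Burgers drifts.}
The regime $(\mathbf A^F)$ allows any integrable kernel, attractive or repulsive, and also Dirac masses. With a bounded cutoff $F$ as in \cite{KOS}, it covers the Keller--Segel and Burgers nonlinearities together with any of the noises above.

\subsection{Heuristic deduction}

Let $(u_k)$ be the family of divergence-free fields $N^{-1/2}G^{N,\alpha}(\cdot-X^j_t)$, indexed by $k=(j,\alpha)$, and let $Z^k$ be the corresponding scalar Brownian motions. Put
\[
a=\sum_ku_k\otimes u_k=\Gamma^N*S^N,\qquad b=F(\cdot,K^N*S^N),\qquad dU=\sum_ku_k\,dZ^k .
\]
It\^o's formula gives the exact identity, in distributions,
\begin{align}\label{eqS}
dS^N={}&\nabla\cdot\big((\nu_N+\tfrac a2)\nabla S^N-bS^N\big)dt-\sum_ku_k\cdot\nabla S^N\,dZ^k\nonumber\\
&-\frac{\sqrt{2\nu_N}}N\sum_i\nabla\delta_{X^i}\cdot dW^i .
\end{align}
Formally, the last term disappears as $N\to\infty$. If $S^N$ is close to $\rho$ down to the scale $\eps$, then $a\approx\Gamma*\rho+\rho D$. The field $U$ is only seen through spatial averages, which do not detect the concentrating part of $G^N$. This suggests \eqref{spde}.

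\subsection{Definition of solution}\label{sec:def}

Let $\sG:L^2(\T;\R^n)\to L^2(\T;\R^d)$ be convolution with $G$. For bounded $f\ge0$, the noise $G*(\sqrt f\,d\xi)$ has the trace-class covariance $Q(f)=\sG f\sG^*$. We set $\sigma(f)=Q(f)^{1/2}$. For any bounded operator $\Lambda$ with values in a Hilbert space,
\begin{equation}\label{hs}
\|\Lambda\sigma(f)\|_\HS^2=\sum_\alpha\int f(y)\,\|\Lambda G^\alpha(\cdot-y)\|^2dy .
\end{equation}
As $\Gamma$ is even, the following bilinear map is symmetric:
\begin{align*}
\langle\cD_\Gamma(f,g),\phi\rangle=\frac12\iint f(x)g(y)\Big[&\Gamma(x-y):\big(\nabla^2\phi(x)+\nabla^2\phi(y)\big)\\
&+(\nabla\cdot\Gamma)(x-y)\cdot\big(\nabla\phi(x)-\nabla\phi(y)\big)\Big]dx\,dy .
\end{align*}
Here $\nabla\cdot\Gamma$ is computed away from the origin. For smooth $\Gamma$ we have $\cD_\Gamma(f,f)=\nabla\cdot((\Gamma*f)\nabla f)$. Define
\begin{align*}
\cA(f)&=\nu\Delta f+\tfrac14D:\nabla^2(f^2)+\tfrac12\cD_\Gamma(f,f)-\nabla\cdot\big(fF(\cdot,K*f)\big),\\
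\cB(f)v&=-\nabla\cdot\big(f\,\sigma(f)v\big).
\end{align*}
We regard $\cB(f)$ as an operator from $L^2$ to $H^{-1}$.

\begin{defn}\label{def}
Let $B$ be a cylindrical Wiener process for some filtration. An \emph{approximate solution} is an adapted process $f$, continuous in $H^{-1}$ and with values in some $\cK_{m,M}$, such that
\[
f_t=f_0+\int_0^t\big(\cA(f_s)+\zeta_s\big)ds+\int_0^t\big(\cB(f_s)+R_s\big)dB_s\quad\text{in }H^{-2}.
\]
Here $\zeta$ and $R$ are progressively measurable, and the \emph{residual}
\[
\mathfrak r(f)=\E\int_0^T\Big(\|\zeta_t\|_{-2}+\|R_t\|^2_{\HS(L^2,H^{-1})}\Big)dt
\]
is finite. A \emph{solution} of \eqref{spde} is an approximate solution with zero residual. Solutions of \eqref{vort} are defined in the same way, with a deterministic bound on $|\omega|$ in place of $\cK_{m,M}$.
\end{defn}

We shall use the following change of noise. Suppose $dU=\Phi\,dZ$, with $Z$ a possibly cylindrical Wiener process, and let $\Phi=(\Phi\Phi^*)^{1/2}O$ be the polar decomposition. Take an independent cylindrical Wiener process $B'$ and put
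\begin{equation}\label{polar}
dB=O\,dZ+(I-OO^*)\,dB' .
\end{equation}
By L\'evy's theorem, $B$ is a cylindrical Wiener process, and $dU=(\Phi\Phi^*)^{1/2}dB$. In particular, a solution written with $G*(\sqrt\rho\,d\xi)$ is also a solution in the sense of Definition \ref{def}.

\section{Proof of the main theorems}

\subsection{Proof of Theorem \ref{main}}\label{sec:proof}

Rather than comparing $\rho^N$ with $\rho$ directly, we pass through the passive scalar carried by the flow that the particles generate:
\begin{equation}\label{scalar}
df=\nabla\cdot\big((\nu_N+\tfrac a2)\nabla f-bf\big)dt-\sum_ku_k\cdot\nabla f\,dZ^k,\qquad f_0=V_\delta*\rho_0 .
\end{equation}
For fixed $N$ this is a linear equation with bounded coefficients, and it is coercive because $a=\sum_ku_k\otimes u_k$ and $\nu_N>0$. It has a unique solution with paths in $C([0,T];L^2)\cap L^2(0,T;H^1)$, see \cite{KR}. We need two lemmas, proved in Appendices \ref{appA} and \ref{appB}.

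\begin{lem}\label{unif}
There are $0<m\le M$ such that the following holds for all large $N$.
\begin{enumerate}
\item[(i)] Almost surely, $f_t\in\cK_{m,M}$ for $t\le T$, and $\int_0^T\|\nabla f_t\|_2^2dt\le C/\nu_N$.
\item[(ii)] There is a stopping time $\tau$, with $\PP(\tau\le T)\le C_pN^{-p}$ for every $p$, such that for $t<\tau$
\[
\|\nabla a\|_\infty+\|\nabla K^N*S^N\|_\infty\le C\eps^{-1}\lambda^{-1/4}.
\]
\item[(iii)] $\E\sup_{t\le T}\|\rho^N_t-f_t\|_2^2\le C\lambda^{1/3}$.
\end{enumerate}
\end{lem}

\begin{lem}\label{stab}
Assume $(\mathbf A^c)$ and $(\mathbf A^K)$, and fix $0<m\le M$.
\begin{enumerate}
\item[(i)] For $f,g\in\cK_{m,M}$,
\[
\|\cA(f)-\cA(g)\|_{-2}+\|\cB(f)-\cB(g)\|_\HS\le C\|f-g\|_2 .
\]
If also $f\in H^1$, then $\cD_\Gamma(f,f)=\nabla\cdot((\Gamma*f)\nabla f)$.
\item[(ii)] Let $f,g$ be $\cK_{m,M}$-valued approximate solutions with deterministic initial values, for the same filtration and the same $B$. Then
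\[
\E\Big[\sup_{t\le T}\|f_t-g_t\|_{-1}^2+\int_0^T\!\|f_t-g_t\|_2^2dt\Big]\le C\big(\|f_0-g_0\|_{-1}^2+\mathfrak r(f)+\mathfrak r(g)\big).
\]
\end{enumerate}
\end{lem}

Let $Q_N$ be the covariance operator of $dU$. Its Fourier blocks are $\hat G^N_k\hat S^N_{k-l}(\hat G^N_l)^*$. Define $B$ by \eqref{polar}, so that $dU=Q_N^{1/2}dB$. Write
\[
\ell=\ell_N,\qquad\gamma=\ell^{2d+2}=\eta_N+\eps+\lambda^{1/6},\qquad g=\rho^N-f .
\]
We claim that $f^\ell=\theta_\ell*f$ is a $\cK_{m,M}$-valued approximate solution with
\begin{equation}\label{resid}
\mathfrak r(f^\ell)\le C\varkappa_N .
\end{equation}

\emph{The drift.} The drift of \eqref{scalar} equals $\cA(f)+(\nu_N-\nu)\Delta f+\nabla\cdot j$, where
\[
j=\tfrac12(a-\Gamma*f-fD)\nabla f-f\big(b-F(\cdot,K*f)\big).
\]
We decompose
\begin{align*}
a-\Gamma*f-fD&=(a-V_\delta*a)+\Gamma^N*g+\big((\Gamma^N-\Gamma)*f-fD\big),\\
K^N*S^N-K*f&=(K^N*S^N-V_\delta*K^N*S^N)+K^N*g+K*(\theta_\eps*f-f).
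\end{align*}
For $t<\tau$, the first term in each line is uniformly $O(\lambda^{3/4})$, by Lemma \ref{unif}(ii). The second terms have $L^2$ norm at most $C\|g\|_2$. For the third terms we use
\[
\|f(\cdot-z)-f\|_2\le|z|\,\|\nabla f\|_2,\qquad\int|z|\,|\Gamma^N-\Gamma|\,dz\le C\eta_N .
\]
Their $L^2$ norms are therefore at most $C(\eta_N+\eps)(1+\|\nabla f\|_2)$. Hence, for $t<\tau$,
\[
\|j\|_1\le C(1+\|\nabla f\|_2^2)\big(\lambda^{3/4}+\|g\|_2+\eta_N+\eps\big).
\]
At all times $a$ and $b$ are bounded by a fixed power of $N$, so the event $\{\tau\le T\}$ contributes $O(N^{-p})$ for every $p$. Lemma \ref{unif} now gives $\E\int_0^T\|j\|_1dt\le C\gamma/\nu_N$.

The drift error of $f^\ell$ is
\[
\zeta=(\nu_N-\nu)\Delta f^\ell+\nabla\cdot(\theta_\ell*j)+\big(\theta_\ell*\cA(f)-\cA(f)\big)+\big(\cA(f)-\cA(f^\ell)\big).
\]
By Lemma \ref{stab}(i), $\|\cA(f)\|_{-1}\le C(1+\|\nabla f\|_2)$, and the last two terms have $H^{-2}$ norm at most $C\ell(1+\|\nabla f\|_2)$. Also $\|\theta_\ell*j\|_2\le C\ell^{-d/2}\|j\|_1$. Thus
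\begin{equation}\label{zeta}
\E\int_0^T\|\zeta\|_{-2}\,dt\le C\Big(|\nu_N-\nu|+\frac{\ell^{-d/2}\gamma+\ell}{\nu_N}\Big)\le C\varkappa_N .
\end{equation}

\emph{The noise.} We first compare the covariances. Let $\widetilde Q$ be the operator $Q(f)$ built with $G^N$ in place of $G$. Since $|\hat S^N_q-\hat f_q|\le C\delta|q|+\|g\|_2$,
\[
\|Q_N-\widetilde Q\|_\HS^2\le C\sum_{k,l}|\hat G^N_k|^2|\hat G^N_l|^2\big(\delta^2|k-l|^2+\|g\|_2^2\big)\le C(\lambda^2+\|g\|_2^2).
\]
As $|x|^{-1/2}\in L^2(\T)$, two applications of the Cauchy--Schwarz inequality give
\[
\|\widetilde Q-Q(f)\|_\op\le C\|G^N-G\|_1\le C\eta_N^{1/2}.
\]
Nonnegative operators satisfy $\|P_1^{1/2}-P_2^{1/2}\|_\op^2\le\|P_1-P_2\|_\op$. Hence
\begin{equation}\label{opn}
\E\|Q_N^{1/2}-\sigma(f)\|_\op^2\le C\gamma^{1/2}.
\end{equation}

The noise error of $f^\ell$ is $R=R_1+R_2+R_3$, with
\begin{gather*}
R_1v=-\nabla\cdot\theta_\ell*\big(f(Q_N^{1/2}-\sigma(f))v\big),\\
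R_2=\theta_\ell*\cB(f)-\cB(f),\qquad R_3=\cB(f)-\cB(f^\ell).
\end{gather*}
Convolution with $\theta_\ell$ has Hilbert--Schmidt norm at most $C\ell^{-d/2}$ on $L^2$. So \eqref{opn} gives $\E\|R_1\|_\HS^2\le C\ell^{-d}\gamma^{1/2}=C\ell$. By \eqref{hs},
\begin{align*}
\|R_2\|_\HS^2&\le C\sup_{|z|\le\ell}\iint|f(x+z)G(x+z-y)-f(x)G(x-y)|^2dx\,dy\\
&\le C\big(\ell^2\|\nabla f\|_2^2+\Theta_G(\ell)^2\big).
\end{align*}
Finally, $\|R_3\|_\HS\le C\ell\|\nabla f\|_2$ by Lemma \ref{stab}(i). With Lemma \ref{unif}(i) and \eqref{zeta}, this proves \eqref{resid}. We have not used Theorem \ref{wp} so far.

\emph{Conclusion.} Let $\rho$ be the solution driven by $B$. We have $\|f^\ell_0-\rho_0\|_{-1}\le C(\ell+\delta)$, so Lemma \ref{stab}(ii) gives
\[
\E\Big[\sup_{t\le T}\|f^\ell_t-\rho_t\|_{-1}^2+\int_0^T\|f^\ell_t-\rho_t\|_2^2dt\Big]\le C\varkappa_N .
\]
The theorem follows from Lemma \ref{unif} and the inequalities
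\begin{align*}
\|S^N-\rho\|_0&\le C\big(\delta+\|g\|_2+\ell+\|f^\ell-\rho\|_{-1}\big),\\
\|\rho^N-\rho\|_2&\le\|g\|_2+\ell\|\nabla f\|_2+\|f^\ell-\rho\|_2 .\tag*{$\square$}
\end{align*}

\subsection{Proof of Theorem \ref{signed}}

The drift $b=K^N*\Omega^N$ is divergence free and $|\Omega^N|\le CS^N$. So Lemma \ref{unif} holds with the same proof, with $K^N*\Omega^N$ in (ii), and now $f\equiv1$.

The measure $\Omega^N$ satisfies \eqref{eqS}, with bounded weights in the last sum. Let $w$ solve \eqref{scalar} with $w_0=V_\delta*\omega_0$. Step 1 of Appendix \ref{appA} gives $|w|\le\|\omega_0\|_\infty$ and $\int_0^T\|\nabla w\|_2^2dt\le C/\nu_N$. Steps 3 and 5, and the case $q=2$ of Step 4, only require the measure to be dominated by $CS^N$. We apply them to $\Omega^N$, with the same $\tau$ and with $\cO$ built from $\omega^N$, and obtain
\[
\E\sup_{t\le T}\|\omega^N_t-w_t\|_2^2\le C\lambda^{1/3}.
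\]

Lemma \ref{stab} holds for the coefficients of \eqref{vort}, on any uniformly bounded set of functions with a given mean. Indeed, take $A=I$ in its proof. The constant positive definite matrix $\nu I+D/2$ supplies \eqref{diss}. The operator $(\int\Gamma):\nabla^2$ differs from $(\int\Gamma_0):\nabla^2$ by $O(\kappa)$ as a map from $L^2$ to $H^{-2}$. The cancellation \eqref{cancel} applies with weight $f(y)=1$, and the terms containing $\Gamma_0*h$ or a difference of square roots are absent.

We now repeat Section \ref{sec:proof} for $\theta_\ell*w$, with
\[
j=\tfrac12\Big(a-\int\Gamma-D\Big)\nabla w-w\,(b-K*w).
\]
The estimate of $a$ and the bound \eqref{opn} are used with $f=1$, and $\sigma(1)=\sigma$. The residual is again at most $C\varkappa_N$. Existence and uniqueness follow as at the end of Appendix \ref{appB}, and the error bound follows as above.\hfill$\square$

\appendix

\section{Uniform in $N$ estimates for the mollified empirical measure}\label{appA}

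\begin{proof}[Proof of Lemma \ref{unif}]
For large $N$ we have $\nu_N\ge\ell_N\ge\lambda^{1/3}$, and so
\begin{equation}\label{small}
\lambda/\nu_N^2\le\lambda^{1/3}\to0 .
\end{equation}

\emph{Step 1: the passive scalar.} Apply It\^o's formula \cite{Kry} to $\int\Phi(f)$, with $\Phi''$ bounded. The martingale vanishes, because the $u_k$ are divergence free. The It\^o correction cancels the term containing $a$. Pathwise,
\begin{equation}\label{ren}
\frac d{dt}\int\Phi(f)=\int\Phi''(f)\big(-\nu_N|\nabla f|^2+f\,b\cdot\nabla f\big).
\end{equation}
Under $(\mathbf A^I)$ the last term integrates to zero. Convex functions $\Phi$ vanishing exactly on $[\inf\rho_0,\sup\rho_0]$ then show that $f$ stays in this interval.

Under $(\mathbf A^F)$, $\nabla\cdot b$ is bounded for fixed $N$. By the maximum principle \cite{Kry}, $f$ and $1/f$ are bounded for fixed $N$, so we may take $\Phi(f)=f^p$ with $|p|\ge2$. This gives
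\[
\frac d{dt}\|f^{p/2}\|_2^2+\nu_N\|\nabla f^{p/2}\|_2^2\le Cp^2\|f^{p/2}\|_2^2 .
\]
For $p=\pm2$ we use Gr\"onwall's lemma. For $|p|\ge4$, Nash's inequality gives
\[
\sup_{t\le T}\int f_t^p\le\max\Big\{\int f_0^p,\ C|p|^d\sup_{t\le T}\Big(\int f_t^{p/2}\Big)^2\Big\}.
\]
Iterating along $p=\pm2^k$, as in \cite{Ali}, bounds $f$ and $1/f$ independently of $N$. In both regimes, \eqref{ren} with $\Phi(f)=f^2$ gives the gradient bound. This proves (i).

\emph{Step 2: the coefficients.} Let $\mu=\sup_x\delta^{-d}S^N(\{y:|y-x|\le\delta\})$. If $w$ is bounded and decays exponentially, then $\|w_\delta*S^N\|_\infty\le C\mu$. Since $V$ is positive, we also have
\begin{equation}\label{mu}
c\mu\le\|\rho^N\|_\infty\le C\mu\le C\delta^{-d/q}\|\rho^N\|_q .
\end{equation}
Split $\T$ into cubes of side comparable to $\eps$. Each has $S^N$-mass at most $C\mu\eps^d$. The embedding $W^{d,1}\subset L^\infty$ on each cube gives, for smooth $h$,
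\begin{equation}\label{cubes}
\big\||h|*S^N\big\|_\infty\le C\mu\sum_{j\le d}\eps^j\|\nabla^jh\|_1 .
\end{equation}

Fix an integer $p_0\ge2$, independent of $N$, with $\lambda^{p_0-1}\le\delta^{d+1}$. For a smooth function $c$ with values in a Euclidean space, put $[c]=\max_{j\le p_0}\eps^j\|\nabla^jc\|_\infty$. Define
\[
\tau=\inf\{t\ge0:\|\rho^N_t\|_\infty\ge\lambda^{-1/4}\}.
\]
For $u=(u_k)$ we have $|\nabla^ju|^2=|\nabla^jG^N|^2*S^N$. Apply \eqref{cubes} to $|\nabla^jG^N|^2$, $\nabla^jK^N$ and $\nabla^j\Gamma^N$, and use $(\mathbf A^G)$. For $t<\tau$ we get
\begin{equation}\label{coef}
[u]^2+[a]+[K^N*S^N]\le C\lambda^{-1/4}.
\end{equation}

\emph{Step 3: a commutator estimate.} Put
\[
\cO(x)=\frac1\delta\int_{\R^d}\frac{|\rho^N(x-\delta z)-\rho^N(x)|}{|z|^d(1+|z|)^2}\,dz .
\]
We claim that, for $1\le l\le d$,
\begin{equation}\label{comm}
\big|V_\delta*(c\,\partial_lS^N)-c\,\partial_l\rho^N\big|\le C\lambda\,[c]\,(\cO+1),
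\end{equation}
with $C$ independent of the dimension of the target space of $c$.

Extend everything periodically to $\R^d$. At the point $x$, the commutator is the action of $\partial_lS^N$ on $y\mapsto(c(y)-c(x))\,\delta^{-d}V((x-y)/\delta)$. Expand $c$ at $x$ to order $p_0-1$. Since $\mu\le\delta^{-d}$, the remainder contributes at most
\[
C\|\nabla^{p_0}c\|_\infty\,\delta^{p_0-1}\mu\le C[c]\,\lambda^{p_0}\delta^{-d-1}\le C\lambda[c].
\]

For a multi-index $\alpha\ne0$ we have $z^\alpha V=Y^\alpha*V$, where $\widehat{Y^\alpha}$ is a constant multiple of $\partial^\alpha\hat V/\hat V$. This is a symbol of order at most $-1$. The standard kernel bounds \cite[Chapter VI, \S4]{Stein} give
\[
|\nabla^jY^\alpha(z)|\le C|z|^{1-d-j}(1+|z|)^{-2},\qquad j=0,1 .
\]
Up to a constant factor, the Taylor term of index $\alpha$ contributes
\begin{multline*}
\delta^{|\alpha|}\partial^\alpha c(x)\int Y^\alpha(z)\,(\partial_l\rho^N)(x-\delta z)\,dz\\
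=\delta^{|\alpha|-1}\partial^\alpha c(x)\int\partial_lY^\alpha(z)\big(\rho^N(x-\delta z)-\rho^N(x)\big)dz .
\end{multline*}
This is bounded by $C\lambda^{|\alpha|}[c]\,\cO(x)$, which proves \eqref{comm}.

Convolving \eqref{eqS} with $V_\delta$, we find
\begin{align}\label{eqrho}
d\rho^N={}&\nabla\cdot\big((\nu_N+\tfrac a2)\nabla\rho^N-b\rho^N+e\big)dt-\sum_k(u_k\cdot\nabla\rho^N+r_k)\,dZ^k\nonumber\\
&-\frac{\sqrt{2\nu_N}}N\sum_i\nabla V_\delta(\cdot-X^i)\cdot dW^i,
\end{align}
where
\begin{align*}
r_k&=V_\delta*(u_k\cdot\nabla S^N)-u_k\cdot\nabla\rho^N,\\
e&=\tfrac12\big(V_\delta*(a\nabla S^N)-a\nabla\rho^N\big)-\big(V_\delta*(bS^N)-b\rho^N\big).
\end{align*}
For $t<\tau$, the last bracket is at most $C\delta\|\nabla b\|_\infty\,\mu\le C\lambda^{1/2}$. Together with \eqref{coef} and \eqref{comm}, this gives, for $t<\tau$,
\begin{equation}\label{err}
|e|+|r|+|u||r|\le C\lambda^{1/2}(\cO+1),\qquad\frac1N|\nabla V_\delta|^2*S^N\le\frac{C\mu}{N\delta^{d+2}}\le C\lambda .
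\end{equation}

Both $h=\rho^N$ and $h=\rho^N-f$ satisfy \eqref{eqrho}, with the same source terms. Apply It\^o's formula to $\int\Phi(h)$ with $\Phi$ convex. The term $-\frac12a\nabla h\cdot\nabla h$ cancels the leading part of the correction $\frac12\sum_k(u_k\cdot\nabla h+r_k)^2$. We bound what remains by \eqref{err} and Young's inequality. For $t<\tau$,
\begin{equation}\label{ito}
d\!\int\!\Phi(h)\le\int\Phi''(h)\Big[-\frac{\nu_N}2|\nabla h|^2+h\,b\cdot\nabla h+\frac{C\lambda}{\nu_N}(\cO^2+1)\Big]dx\,dt+d\mathcal M,
\end{equation}
where
\[
d\mathcal M=-\sum_k\langle\Phi'(h),r_k\rangle\,dZ^k-\frac{\sqrt{2\nu_N}}N\sum_i\langle\Phi'(h),\nabla V_\delta(\cdot-X^i)\rangle\cdot dW^i .
\]
The term $h\,b\cdot\nabla h$ contributes zero under $(\mathbf A^I)$. Under $(\mathbf A^F)$ it is at most $\frac{\nu_N}8|\nabla h|^2+Ch^2$.

\emph{Step 4: the stopping time.} For $s,s'\ge0$ and $q\ge2$, we have $s^{q/2-1}|s-s'|\le|s^{q/2}-(s')^{q/2}|$. Since $\int_{\R^d}|z|^{1-d}(1+|z|)^{-2}dz$ is finite, Minkowski's inequality gives
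\begin{equation}\label{osc}
\big\|(\rho^N)^{q/2-1}\cO\big\|_2\le C\big\|\nabla(\rho^N)^{q/2}\big\|_2 .
\end{equation}
Take $h=\rho^N$ and $\Phi(h)=h^q$ in \eqref{ito}. By \eqref{small} and \eqref{osc}, the dissipation absorbs the term containing $\cO^2$ once $N\ge N_0(q)$. Rosenthal's inequality and $N\delta^d\ge1$ give $\E\|\rho^N_0\|_q^q\le C_q$. Gr\"onwall's lemma then yields
\begin{equation}\label{lq}
\E\|\rho^N_{T\wedge\tau}\|_q^q\le C_q,\qquad\E\int_0^{T\wedge\tau}\|\nabla\rho^N_t\|_2^2dt\le\frac C{\nu_N}.
\end{equation}
On $\{\tau\le T\}$, \eqref{mu} implies $\|\rho^N_\tau\|_q^q\ge c_q\delta^d\lambda^{-q/4}$. Therefore
\[
\PP(\tau\le T)\le C_q\delta^{-d}\lambda^{q/4}.
\]
As $q$ is arbitrary, this and \eqref{coef} prove (ii).

\emph{Step 5: comparison.} Take $h=\rho^N-f$ and $\Phi(h)=h^2$ in \eqref{ito}. By independence, $\E\|h_0\|_2^2\le C(N\delta^d)^{-1}\le C\lambda$. By \eqref{err},
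\[
d\langle\mathcal M\rangle\le C\lambda\,\|h\|_2^2\,(\|\cO\|_2^2+1)\,dt\qquad(t<\tau).
\]
The Burkholder--Davis--Gundy inequality, Gr\"onwall's lemma, \eqref{osc} with $q=2$, and \eqref{lq} give
\[
\E\sup_{t\le T\wedge\tau}\|h_t\|_2^2\le C\lambda+\frac{C\lambda}{\nu_N}\,\E\int_0^{T\wedge\tau}(\|\nabla\rho^N_t\|_2^2+1)\,dt\le\frac{C\lambda}{\nu_N^2}\le C\lambda^{1/3}.
\]
Since $|h|\le C\delta^{-d}$ at all times, (ii) allows us to remove $\tau$. This proves (iii).
\end{proof}

\section{Well-posedness of the limiting equation \eqref{spde}}\label{appB}

For the representation $\sG\sqrt f$ of the noise, the Hilbert--Schmidt distance between two coefficients is $\|G\|_2\|\sqrt f-\sqrt g\|_2$. This is comparable to $\|f-g\|_2$, and the $H^{-1}$ dissipation absorbs it only under a smallness condition. The symmetric square root does better.

\begin{lem}\label{root}
For $f,g\in\cK_{m,M}$ and $h=f-g$,
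\[
\|\sigma(f)-\sigma(g)\|_\HS^2\le\frac{2d}m\sum_q|\hat h_q|^2\sum_{|k|\ge|q|/2}|\hat G_k|^2 .
\]
Consequently, for every $\kappa>0$,
\[
\|\sigma(f)-\sigma(g)\|_\HS\le\kappa\|h\|_2+C_\kappa\|h\|_{-1}.
\]
\end{lem}

\begin{proof}
Let $\mathsf L_P$ and $\mathsf R_P$ denote left and right multiplication by $P$ on the Hilbert--Schmidt operators, and put $E=Q(f)-Q(g)=\sG h\sG^*$. Take orthonormal eigenbases $(v_i)$ and $(v'_j)$ of $Q(f)$ and $Q(g)$, with eigenvalues $p_i$ and $p'_j$. In these bases,
\[
E_{ij}=(p_i-p'_j)\langle v_i,v'_j\rangle,\qquad\big(\sigma(f)-\sigma(g)\big)_{ij}=\big(p_i^{1/2}-(p'_j)^{1/2}\big)\langle v_i,v'_j\rangle .
\]
Since $(\sqrt p+\sqrt{p'})^2\ge p+p'$,
\[
\|\sigma(f)-\sigma(g)\|_\HS^2\le\sup_{s>0}\big\langle E,(\mathsf L_{Q(f)}+\mathsf R_{Q(g)}+s)^{-1}E\big\rangle_\HS .
\]
Both $Q(f)$ and $Q(g)$ dominate $mQ(1)$. Hence
\[
\mathsf L_{Q(f)}+\mathsf R_{Q(g)}\ge m(\mathsf L_{Q(1)}+\mathsf R_{Q(1)}).
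\]
Inversion reverses the order of positive operators, so we may substitute the right side in the previous bound.

The operator $Q(1)$ has an eigenbasis of the form $e^{2\pi ik\cdot x}v_{k,r}$, $1\le r\le d$. Its eigenvalues $p_{k,r}$ satisfy $\sum_rp_{k,r}=|\hat G_k|^2$. In this basis, $|E_{(k,r),(l,r')}|^2\le p_{k,r}\,p_{l,r'}\,|\hat h_{k-l}|^2$. Therefore
\[
\|\sigma(f)-\sigma(g)\|_\HS^2\le\frac1m\sum_{k,l,r,r'}\min(p_{k,r},p_{l,r'})\,|\hat h_{k-l}|^2 .
\]
If $k-l=q$, then $|k|\ge|q|/2$ or $|l|\ge|q|/2$. This gives the first claim. The second follows because the tail sums of $|\hat G_k|^2$ tend to zero.
\end{proof}

\begin{proof}[Proof of Lemma \ref{stab}]
Write $h=f-g$. From $\|\nabla\phi(\cdot+z)-\nabla\phi\|_2\le|z|\,\|\nabla^2\phi\|_2$ we get
\begin{equation}\label{bil}
\|\cD_\Gamma(f_1,f_2)\|_{-2}\le C\|f_1\|_\infty\|f_2\|_2\int\big(|\Gamma|+|z||\nabla\Gamma|\big)dz .
\end{equation}
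The integral is at most $C\|G\|_\cG^2$. Moreover,
\begin{align}
\cD_\Gamma(f,f)-\cD_\Gamma(g,g)&=\cD_\Gamma(f+g,h),\label{Ddiff}\\
\cB(f)-\cB(g)&=-\nabla\cdot\big(h\,\sigma(f)\big)-\nabla\cdot\big(g\,(\sigma(f)-\sigma(g))\big).\label{Bdiff}
\end{align}
In both regimes of $(\mathbf A^K)$,
\begin{equation}\label{Flip}
\|fF(\cdot,K*f)-gF(\cdot,K*g)\|_2\le C\|h\|_2 .
\end{equation}
The Lipschitz bound in (i) follows from these facts, \eqref{hs} and Lemma \ref{root}.

In Fourier variables,
\[
\|G\|_\cG^2=\sum_k|\hat G_k|^2+4\pi^2\sum_{k}\sum_{l=1}^d|k|^2|\hat G_{k-e_l}-\hat G_k|^2 .
\]
Let $\chi$ be a smooth even cutoff equal to $1$ near the origin. By this formula, the kernels with coefficients $\chi(k/r)\hat G_k$ converge to $G$ in $\cG$ as $r\to\infty$. So for $\kappa\in(0,1)$ there is a trigonometric polynomial $G_0\in\cG$ such that, with $\Gamma_0=G_0G_0^\top$,
\begin{equation}\label{approx}
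\|G-G_0\|_2+\int\big(|\Gamma-\Gamma_0|+|z||\nabla(\Gamma-\Gamma_0)|\big)dz\le\kappa .
\end{equation}
The identity in (i) holds for $\Gamma_0$. It follows for $\Gamma$ by letting $\kappa\to0$.

For (ii), let $A$ be a positive definite matrix, chosen below. Set $J=(-A:\nabla^2)^{-1/2}$, with $J=0$ on constants. On functions of mean zero, $\|h\|_*=\|Jh\|_2$ is equivalent to $\|h\|_{-1}$. From now on we equip $H^{-1}$ with this norm, and we put $\phi=J^2h$. We claim that, for some $c>0$,
\begin{equation}\label{mono}
2\langle\cA(f)-\cA(g),\phi\rangle+\|\cB(f)-\cB(g)\|_\HS^2\le-c\|h\|_2^2+C\|h\|_*^2 .
\end{equation}

\emph{The dissipation.} Let $A=D+sI$, and let $P=-\Delta J^2$ be the Fourier multiplier $|k|^2/(k\cdot Ak)$. Then $D:\nabla^2\phi=-h+sPh$. The first two terms of $\cA$ contribute to \eqref{mono} the quantity
\[
I_1=-2\nu\langle h,Ph\rangle-\tfrac12\int(f+g)h^2+\tfrac s2\langle(f+g)h,Ph\rangle .
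\]
If $D$ is positive definite, we take $s=0$ and get $I_1\le-m\|h\|_2^2$. Otherwise $\nu>0$, and we take $s>0$. Since $|A|^{-1}\le P\le s^{-1}$, the last term is at most $M(s|A|)^{1/2}\langle h,Ph\rangle$. This is at most $\nu\langle h,Ph\rangle$ for small $s$. In both cases $A$ is now fixed and, for some $c_0>0$,
\begin{equation}\label{diss}
I_1\le-c_0\|h\|_2^2 .
\end{equation}
By \eqref{Flip}, the term containing $F$ contributes at most $C\|h\|_2\|h\|_*$.

\emph{The stirring terms.} Take $G_0$ as in \eqref{approx}, and let $\cT_{y,\alpha}=G_0^\alpha(\cdot-y)\cdot\nabla$. Below, $C$ is independent of $\kappa$. By \eqref{bil} and \eqref{Ddiff}, replacing $\Gamma$ by $\Gamma_0$ changes $\langle\cD_\Gamma(f,f)-\cD_\Gamma(g,g),\phi\rangle$ by at most $C\kappa\|h\|_2^2$. For $\Gamma_0$, this expression equals
\[
\int h\,\nabla\cdot\big((\Gamma_0*f)\nabla\phi\big)+\int g\,\nabla\cdot\big((\Gamma_0*h)\nabla\phi\big).
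\]
The columns of $G_0$ are divergence free, and $\|\Gamma_0*h\|_{C^1}\le C_\kappa\|h\|_*$. Hence
\begin{multline}\label{Dterm}
\langle\cD_\Gamma(f,f)-\cD_\Gamma(g,g),\phi\rangle\\
\le\sum_\alpha\int f(y)\langle h,\cT_{y,\alpha}^2\phi\rangle\,dy+C\kappa\|h\|_2^2+C_\kappa\|h\|_2\|h\|_* .
\end{multline}

Next, put $I_0=\sum_\alpha\int f(y)\|J\cT_{y,\alpha}h\|_2^2\,dy$, so that $I_0\le C\|h\|_2^2$. By \eqref{Bdiff}, \eqref{hs}, \eqref{approx} and Lemma \ref{root},
\[
\|\cB(f)-\cB(g)\|_\HS\le I_0^{1/2}+C\kappa\|h\|_2+C_\kappa\|h\|_* .
\]
Squaring gives
\begin{equation}\label{Bterm}
\|\cB(f)-\cB(g)\|_\HS^2\le I_0+C\kappa\|h\|_2^2+C_\kappa\|h\|_2\|h\|_* .
\end{equation}

The leading terms of \eqref{Dterm} and \eqref{Bterm} cancel. To see this, write $\cT=\cT_{y,\alpha}$ and $\cC=J\cT-\cT J$. The operator $\cC$ shifts the frequency $k$ by one of finitely many vectors, with coefficients $O(|k|^{-1})$. It therefore maps $H^r$ to $H^{r+1}$, uniformly in $y$. Since $\cT$ is antisymmetric,
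\begin{equation}\label{cancel}
\langle h,\cT^2J^2h\rangle+\|J\cT h\|_2^2=\langle J\cT h,\cC h\rangle+\langle\cT h,\cC Jh\rangle\le C_\kappa\|h\|_2\|h\|_* .
\end{equation}
Thus the left side of \eqref{mono} is at most $(C\kappa-c_0)\|h\|_2^2+C_\kappa\|h\|_2\|h\|_*$. Taking $\kappa$ small and using Young's inequality proves \eqref{mono}.

\emph{The stochastic estimate.} Let $f,g$ be approximate solutions, and let $\zeta,R$ be the differences of their error terms. Apply It\^o's formula to finite sums of Fourier modes of $\|h_t\|_*^2$, and pass to the limit by dominated convergence. This is possible because $\|h_t\|_2\le M$, which also gives $|\langle\zeta,\phi\rangle|\le C\|\zeta\|_{-2}$. By \eqref{mono}, part (i) and Young's inequality,
\[
d\|h\|_*^2+\frac c2\|h\|_2^2\,dt\le C\big(\|h\|_*^2+\|\zeta\|_{-2}+\|R\|_\HS^2\big)dt+d\mathcal M,
\]
where the martingale $\mathcal M$ satisfies $d\langle\mathcal M\rangle\le C\|h\|_*^2(\|h\|_2^2+\|R\|_\HS^2)\,dt$. Taking expectations and applying Gr\"onwall's lemma bounds $\E\int_0^T\|h\|_2^2dt$ as claimed. The Burkholder--Davis--Gundy inequality then bounds the supremum.
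\end{proof}

\begin{proof}[Proof of Theorem \ref{wp}]
Pathwise uniqueness is Lemma \ref{stab}(ii) with zero residuals.

For existence, take the kernels $G^N=(\theta_\eps*G,H^N)$ of Section \ref{sec:ex} and $\nu_N=\nu+\ell_N^{1/2}$. By \eqref{resid}, for each large $N$ there is an approximate solution with values in a fixed $\cK_{m,M}$. The residuals tend to zero, and the initial values tend to $\rho_0$ in $H^{-1}$.

We use the Yamada--Watanabe construction \cite{Kur} to place these processes and their error terms on one probability space. They share a single $B$ and are conditionally independent given $B$. In this construction, $B$ remains a Wiener process for the joint filtration.

By Lemma \ref{stab}(ii), the sequence is Cauchy in
\[
L^2\big(\Omega;C([0,T];H^{-1})\big)\cap L^2\big(\Omega\times(0,T);L^2\big).
\]
Its limit takes values in $\cK_{m,M}$, which is closed in $H^{-1}$. By Lemma \ref{stab}(i), the limit is a solution. Weak existence and pathwise uniqueness imply the existence of a solution adapted to $B$, and uniqueness in law \cite{Kur}.
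\end{proof}

\end{document}
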